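# A short proof of the Lee–Loh–Sudakov theorem on self-similarity of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Loh and Sudakov proved that every graph with $m$ edges contains two edge-disjoint isomorphic subgraphs with $\Omega((m\log m)^{2/3})$ edges each, and that this is best possible. We give a short, self-contained proof. It uses no concentration inequality and no separate argument for dense graphs, and it works for every $m\ge 2$.

## 1. Introduction

Let $\iota(G)$ be the largest $s$ such that the graph $G$ contains two edge-disjoint isomorphic subgraphs with $s$ edges each. Let $\iota(m)$ be the minimum of $\iota(G)$ over all graphs with $m$ edges. Logarithms are natural.

Jacobson and Schönheim independently asked for the value of $\iota(m)$. Erdős, Pach and Pyber [2] proved that
$$c\,m^{2/3}\le \iota(m)\le C\,m^{2/3}\frac{\log m}{\log\log m}.$$
Lee, Loh and Sudakov [4] then showed that $\iota(m)=\Theta((m\log m)^{2/3})$; see also the survey [1]. To my knowledge, theirs is the only previous proof. We prove their theorem in the following form, without optimising the constants.

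**Theorem 1.** *For every $m\ge2$,*
$$2^{-19}(m\log m)^{2/3}<\iota(m)<8\,(m\log m)^{2/3}.$$

The upper bound is a routine first-moment calculation. We deduce the lower bound from one statement about minimum degree.

**Proposition 2.** *Let $H$ be a graph with $n$ vertices and minimum degree $\delta$, and let $k\ge2$ be an integer. If $\delta^{2+1/k}\ge 2^{10}kn$, then $\iota(H)\ge kn/128$.*

### What is new

We keep the central idea of [4]: map one side of a bipartite graph at random, and then match up stars whose leaves overlap unusually much. The new contribution is a simpler way to carry this out, in three parts.

1. **Try the identity map first.** If it fails, many vertices have pairwise small codegrees, and *every* small set of these vertices is the set of centres of a star forest with many leaves. In [4], the star forests are extracted by a maximality argument using an estimate for dense bipartite graphs. That estimate is also needed there to handle large degrees. We do not need it at all.

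2. **Count isolated edges.** We match the stars in groups so small that a successful pair has no competitor with probability at least $1/2$. Linearity of expectation then suffices. This replaces the step-by-step exposure of a random bijection, the coupling and the concentration bounds in [4].

3. **Sum a geometric series.** Proposition 2 has no restriction on the range of degrees, so we can apply it while deleting vertices of minimum degree one at a time. This replaces the iteration in [4], which maintains three invariants and has three stopping cases.

## 2. Two elementary lemmas

The first lemma is due to Erdős, Pach and Pyber. We include the proof, as presented in [4].

**Lemma 3.** *A graph $G$ without isolated vertices has at most $4\iota(G)+2$ vertices.*

*Proof.* Take an edge-minimal spanning subgraph without isolated vertices. Each of its edges has an endpoint of degree one, so its components are stars. A component with $j\ge2$ edges contains two edge-disjoint stars with $\lfloor j/2\rfloor\ge (j+1)/4$ edges each. Colour one red and the other blue. Pair up the single-edge components, leaving out at most one, and colour one edge of each pair red and the other blue. The red and blue graphs are isomorphic, and each has at least $(|V(G)|-2)/4$ edges. ∎

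The second lemma concerns a single random set. Part (b) is a special case of negative association in sampling without replacement [3].

**Lemma 4.** *Let $k\ge1$ and $L\ge2$ be integers, let $d=kL$, and let $B$ be a set of size $b\ge dL$. Let $S,T$ be disjoint $d$-subsets of $B$, let $R$ be a uniformly random $d$-subset of $B$, and put $q=\mathbb P(|R\cap S|\ge k)$. Then*

(a) $q\ge \left(\dfrac{dL}{4b}\right)^k$;

(b) $\mathbb P(|R\cap S|\ge k\text{ and }|R\cap T|\ge k)\le q^2$.

*Proof.* (a) Draw the elements of $R$ without replacement, in $k$ rounds of $L$ draws. Let $E_j$ be the event that the first $j$ rounds produce at least $j$ elements of $S$. For $0\le j<k$, condition on any outcome of the first $j$ rounds satisfying $E_j$. Either $E_{j+1}$ is already guaranteed, or $S$ has exactly $d-j\ge d/2$ undrawn elements. In the latter case, the next round misses $S$ with probability at most
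$$\Big(1-\frac d{2b}\Big)^L\le e^{-dL/(2b)}\le 1-\frac{dL}{4b},$$
because $e^{-x}\le1-x/2$ on $[0,1]$. Thus $\mathbb P(E_{j+1})\ge \frac{dL}{4b}\mathbb P(E_j)$. Finally, $\mathbb P(E_0)=1$ and $\mathbb P(E_k)=q$.

(b) Given $|R\cap S|=j$, the set $R\setminus S$ is a uniformly random $(d-j)$-subset of $B\setminus S$. So the conditional probability that $|R\cap T|\ge k$ is nonincreasing in $j$. Conditioning on $|R\cap S|\ge k$ therefore cannot raise it above its unconditional value $q$. ∎

## 3. Proof of Proposition 2

**Set-up.** Since $k\ge2$, we have $(8k)^{1/k}\le4$. Since $\delta<n$, the hypothesis gives $\delta^{1+1/k}>2^{10}k>(8k)^{1+1/k}$, so $\delta>8k$. Put
$$L=\lceil \delta/(8k)\rceil\ge2,\qquad d=kL,$$
so that $4d\le\delta\le8d$. Then $2^{10}kn\le(8d)^2(8kL)^{1/k}\le 2^8k\cdot dL\cdot L^{1/k}$, which rearranges to
$$\Big(\frac{dL}{4n}\Big)^k\ge\frac1L. \tag{1}$$

Take a maximum cut $(A,B)$ of $H$ with $|A|\ge n/2$. For $u\in A$, let $N(u)$ be its set of neighbours in $B$. Moving $u$ to $B$ does not enlarge the cut, so $|N(u)|\ge\delta/2\ge2d$.

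It suffices to find a permutation $\pi$ of $B$ and distinct vertices $u_1,v_1,\dots,u_r,v_r\in A$, with $r\ge n/128$, such that
$$|\pi(N(u_i))\cap N(v_i)|\ge k\qquad\text{for all } i. \tag{2}$$
Indeed, consider the edges $u_iw$ with $w\in N(u_i)$ and $\pi(w)\in N(v_i)$. There are at least $kr$ of them. The injective map $u_i\mapsto v_i$, $w\mapsto\pi(w)$ sends the subgraph they form to an isomorphic subgraph of $H$. The two subgraphs are edge-disjoint because they use different vertices of $A$.

**Step 1: the identity permutation.** Take a maximal family of disjoint pairs $\{u,v\}\subseteq A$ with $|N(u)\cap N(v)|\ge k$. If it has at least $n/8$ pairs, then (2) holds with $\pi$ the identity, and we are done.

Otherwise, the set $A'$ of unpaired vertices of $A$ satisfies
$$|A'|>n/4>d\ge2L,$$
and any two of its vertices have fewer than $k$ common neighbours in $B$. If $U\subseteq A'$ has at most $L$ vertices, then each $u\in U$ has at least $2d-kL=d$ neighbours in $B$ that are adjacent to no other vertex of $U$. Hence:

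> $(*)$ For every $U\subseteq A'$ with $|U|\le L$, there are pairwise disjoint $d$-sets $S_u\subseteq N(u)$, $u\in U$.

Taking $|U|=L$ shows that $|B|\ge dL$, so Lemma 4 applies to $B$. Let $q$ be the probability defined there, which does not depend on the choice of $S$. By Lemma 4(a), (1) and $|B|\le n$, we have $q\ge1/L$.

**Step 2: a random permutation.** Put
$$\ell=\Big\lceil\frac1{4q}\Big\rceil\le L,\qquad t=\Big\lfloor\frac{|A'|}{2\ell}\Big\rfloor\ge\frac{|A'|}{4\ell}\ge\frac n{16\ell}.$$
Choose disjoint $\ell$-sets $U_1,V_1,\dots,U_t,V_t\subseteq A'$, and apply $(*)$ to each of them separately. Let $\pi$ be a uniformly random permutation of $B$. Form an auxiliary graph $\Gamma$ by joining, for each $i$, the vertices $u\in U_i$ and $v\in V_i$ whenever $|\pi(S_u)\cap S_v|\ge k$.

Each of the $t\ell^2$ possible edges of $\Gamma$ is present with probability $q$. Two possible edges with a common endpoint are both present with probability at most $q^2$. This is Lemma 4(b), with $R=\pi(S_u)$ if the common endpoint is $u\in U_i$, and with $R=\pi^{-1}(S_v)$ if it is $v\in V_i$.

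A possible edge shares an endpoint with $2(\ell-1)$ others. It is therefore present and isolated with probability at least
$$q-2(\ell-1)q^2\ge q/2.$$
So, for some $\pi$, the number of isolated edges of $\Gamma$ is at least
$$t\ell^2\cdot\frac q2\ge\frac{t\ell}8\ge\frac n{128}.$$
These edges are disjoint pairs satisfying (2). ∎

## 4. Proof of Theorem 1

**Lower bound.** Let $G$ have $m\ge2$ edges and, without loss of generality, no isolated vertices. Put $s=\iota(G)\ge1$ and $M=2^{18}s$.

Let $H$ be any subgraph of $G$, with $n\ge1$ vertices and minimum degree $\delta$. By Lemma 3, $n\le6s$. Thus $k=\lfloor256s/n\rfloor$ satisfies $k\ge2$ and $128s<kn\le256s$. Since $\iota(H)\le s<kn/128$, Proposition 2 gives
$$\delta^{2+1/k}<2^{10}kn\le M.$$
As $4k+2\le2^{10}k\le M/n$, it follows that
$$\delta\le M^{\frac12-\frac1{4k+2}}\le M^{\frac12-\frac nM}. \tag{3}$$

Now delete the vertices of $G$ one at a time, always choosing a vertex of minimum degree in the remaining graph. Each edge is deleted exactly once, so (3) gives
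$$m\le\sum_{n\ge1}M^{\frac12-\frac nM}=\frac{\sqrt M}{M^{1/M}-1}\le\frac{M^{3/2}}{\log M}.$$
In particular $\log m\le\frac32\log M$, and so $m\log m\le\frac32M^{3/2}$. Therefore $(m\log m)^{2/3}<2M=2^{19}s$.

**Upper bound.** This is the random construction of [2], at the density chosen in [4]. Put
$$x=(m\log m)^{2/3},\qquad y=\frac{m}{\sqrt x}=\frac{x}{\log m},\qquad n=\lceil2y\rceil,\qquad N=\binom n2 .$$
Since $1\le x\le m$, we have $\sqrt m\le y\le m$. Hence $N\ge n^2/4\ge y^2\ge m$ and $m^2/N\le x$. Also $n\le3y$ and $n\le2m\le m^2$, so $n!\le e^{n\log n}\le e^{6x}$.

Let $G$ be a uniformly random $m$-edge graph on $\{1,\dots,n\}$, and put $t=\lceil8x\rceil$. If $\iota(G)\ge t$, then there are a set $F$ of $t$ pairs and a vertex permutation $\sigma$ such that $F$ and $\sigma(F)$ are disjoint subsets of $E(G)$. Any $2t$ given pairs all lie in $E(G)$ with probability at most $(m/N)^{2t}$. Using $e^2<8$, we obtain
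$$\mathbb P(\iota(G)\ge t)\le n!\binom Nt\Big(\frac mN\Big)^{2t}\le e^{6x}\Big(\frac{em^2}{Nt}\Big)^t\le e^{6x}\Big(\frac e8\Big)^t\le e^{6x-t}<1.$$
So some graph with exactly $m$ edges has $\iota(G)\le t-1<8x$. ∎
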